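# The models of the Whitehead space as deformation retracts

Claude

*Autonomous unpublished manuscript*

In Chapter 3 of [I1], Igusa describes the Whitehead space of a ring $R$ and a subgroup $G\subset R^\times$ by a simplicial category of flat triangular superconnections with cochain coefficients. For an $\mathbb R$-algebra $R$, Goette adds a differential and a mixed model in Chapter 6 of [Go]. He proves that the forgetful functors

$$\mathcal Wh^{\rm simp}(R,G)\xleftarrow{\ \Phi_1\ }\mathcal Wh^{\rm mix}(R,G)\xrightarrow{\ \Phi_2\ }\mathcal Wh^{\rm diff}(R,G)$$

become homotopy equivalences on realisations. His inverses are built object by object, by induction over the simplicial degree. Each step passes to a minimal partial order and solves an extension problem or a system of differential equations, equivariantly under the automorphisms of the object. The homotopies require a second run of this procedure.

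We give a shorter proof, which treats both functors at once and produces each inverse and each homotopy from a single formula. In Section 1, we write the three models in terms of three simplicial algebras of scalars. In Section 2, we contract the kernel of the forgetful map on scalars, using only the Poincaré lemma and the Dold–Kan theorem. In Section 3, this contraction is used to remove curvature. An inverse is then obtained by lifting linearly and removing the curvature, and a homotopy by interpolating linearly and removing the curvature. All choices are made before a poset or a matrix appears, so automorphisms, degeneracies and expansions need no separate constructions. From [Go] we take only the definitions.

Igusa relates the differential and the simplicial model by iterated integrals [I2], [I3]. The closest general result is due to Milham and Rogers [MR]. For a complete $A_\infty$-algebra in characteristic zero, they connect the Maurer–Cartan spaces formed with cochains and with polynomial forms by a natural span of weak equivalences. The idea of comparing Maurer–Cartan spaces through a simplicial contraction comes from Getzler [Ge], Bandiera [Ba], Robert-Nicoud [RN], and Ševera and Širaň [SS], who all use Dupont's contraction [Du]. In [SS], it yields a local simplicial deformation retraction. Removing curvature by successive approximation is a standard device going back to Kuranishi [Ku]; see [KW] and [Sch] for algebraic versions. Our contribution is to apply these ideas directly to the kernels of the forgetful maps, where no explicit contraction, homotopy transfer or computation of homotopy groups is needed.

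## 1. Simplicial algebras and Whitehead categories

We begin with the scalars and introduce matrices afterwards. Tensor products are taken over $\mathbb R$.

By a *simplicial dg algebra* $A$, we mean a simplicial object in unital differential graded $\mathbb R$-algebras concentrated in degrees $\ge0$. We write $D$ for the differential, and $A^n_k$ for the part of degree $n$ in simplicial degree $k$. Two examples are the normalised cochains $C_k$ of the $k$-simplex with the cup product, and the smooth forms $\Omega_k=\Omega^*(\Delta_k)$. A third example combines them.

Let $I$ be a weakly increasing, possibly empty sequence in $[k]=\{0,\dots,k\}$. Let $\Delta_I\subset\Delta_k$ be the face spanned by all vertices $i$ for which $(I,i)$ is still weakly increasing. Adjoin a largest element $\infty$ to $[k]$. To a non-empty weakly increasing sequence $J$ in $[k]\cup\{\infty\}$, attach the dg algebra

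$$\mathcal F(J)=\begin{cases}\mathbb R&\text{if $\infty$ does not occur in $J$,}\\ \Omega^*(\Delta_I)&\text{if }J=(I,\infty,\dots,\infty).\end{cases}$$

If $J'$ is a subsequence of $J$, then $\mathcal F(J')$ maps to $\mathcal F(J)$ by restriction of forms or inclusion of constants. We therefore have the usual normalised Čech–de Rham algebra. It consists of all families $x(J)\in\mathcal F(J)$ that vanish on sequences with a repeated entry. A $q$-form $x(j_0,\dots,j_l)$ has degree $l+q$, and

$$\begin{aligned}(Dx)(j_0,\dots,j_l)&=\sum_{m=0}^l(-1)^m\,x(j_0,\dots,\widehat{j_m},\dots,j_l)+(-1)^l\,d\bigl(x(j_0,\dots,j_l)\bigr),\\ (xy)(j_0,\dots,j_l)&=\sum_{m=0}^l x(j_0,\dots,j_m)\wedge y(j_m,\dots,j_l).\end{aligned}\tag{1}$$

The customary sign $(-1)^{q(l-m)}$ in the product is absent, because a non-zero term whose first factor has form degree $q>0$ must have $j_m=\infty$, hence $m=l$.

**1.1. Definition.** The *mixed algebra* $M_k$ consists of those families $x$ that satisfy

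$$x(I,\infty)\big|_i=x(I,i)\qquad\text{for all $I$ and all vertices $i$ of }\Delta_I,\tag{2}$$

where $|_i$ denotes pull-back to the vertex $i$. We define $\varphi_1\colon M_k\to C_k$ by discarding the sequences containing $\infty$, and $\varphi_2\colon M_k\to\Omega_k$ by $\varphi_2(x)=x(\infty)$.

Pull-back to the vertex $i$ turns the formulas (1) for the sequence $(I,\infty)$ into those for $(I,i)$. Hence $M_k$ is a dg subalgebra, and it contains the unit. A monotone map $\theta\colon[m]\to[k]$ sends $\Delta_I$ affinely into $\Delta_{\theta I}$. We put $\theta(\infty)=\infty$ and let $(\theta^*x)(J)$ be the pull-back of $x(\theta J)$. Then $M$ is a simplicial dg algebra, and $\varphi_1$, $\varphi_2$ are morphisms of simplicial dg algebras.

Now fix a unital $\mathbb R$-algebra $R$ and a subgroup $G\subset R^\times$. A *graded poset* $P$ is a finite set, contained in some fixed large set, with a strict partial order $\prec$ and a function $\operatorname{ind}\colon P\to\mathbb Z$. Let $\mathcal M_P$ be the algebra of $P\times P$-matrices over $R$, where the entry at $(\alpha,\beta)$ has degree $\operatorname{ind}\alpha-\operatorname{ind}\beta$. Let $T_P$ be the subalgebra of matrices whose entry at $(\alpha,\beta)$ vanishes unless $\beta\prec\alpha$.

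The graded tensor product $A_k\otimes\mathcal M_P$ is a dg algebra. Linear maps defined on $A$, such as $D$, will always act on the first factor. The *curvature* of an element $x$ of degree $1$ is

$$F(x)=Dx+x^2,$$

and $x$ is *flat* if $F(x)=0$.

**1.2. Definition.** The *Whitehead category* $\mathcal Wh(A)$ is the following simplicial category. An object of degree $k$ is a pair $(P,x)$, where $x\in A_k\otimes T_P$ is flat of degree $1$. Simplicial operators act on $A$. The morphisms are formal composites of two kinds of arrows.

1. A *change of basis* $(f,g)\colon(P,x)\to(Q,y)$ consists of a map $g\colon P\to G$ and a graded bijection $f\colon P\to Q$ such that $f(\alpha)\prec f(\beta)$ implies $\alpha\prec\beta$. It must satisfy $y_{f(\alpha)f(\beta)}=g_\alpha x_{\alpha\beta}g_\beta^{-1}$. In other words, $y=uxu^{-1}$ for the monomial matrix $u$ of degree $0$ given by $(f,g)$.
2. An *elementary expansion* is an arrow $(P,x)\to(P\sqcup P^{[j]},x\oplus e)$. Here $P^{[j]}=\{\alpha^-\prec\alpha^+\}$ has its elements in degrees $j$ and $j+1$, and the only non-zero entry of $e$ is $1\in A_k\otimes R$, at $(\alpha^+,\alpha^-)$.

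The *pre-Whitehead category* has the same objects, with only the changes of basis as morphisms.

**1.3. Remark.** The categories of [Go] are

$$\mathcal Wh^{\rm simp}(R,G)=\mathcal Wh(C),\qquad\mathcal Wh^{\rm diff}(R,G)=\mathcal Wh(\Omega),\qquad\mathcal Wh^{\rm mix}(R,G)=\mathcal Wh(M),$$

and $\Phi_1$, $\Phi_2$ are induced by $\varphi_1$, $\varphi_2$. Indeed, Goette's mixed system $(a,a')$ is given by $a(I)=x(I)$ and $a'(I)=x(I,\infty)$. Then (2) is his compatibility condition, $D$ is his $\delta+d$, and the signs in his product are the Koszul signs of $M_k\otimes\mathcal M_P$.

Each model has a full subcategory of *acyclic* objects, for which the complex obtained by restricting $x$ to the vertex $0$ is acyclic. Since $M_0=C_0=\Omega_0=\mathbb R$, a mixed object is acyclic if and only if its image under $\Phi_1$, or under $\Phi_2$, is acyclic.

## 2. A simplicial contraction of the kernel

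This section is linear algebra and does not involve $R$, $G$ or $P$. From now on, $\varphi\colon M\to B$ stands for either $\varphi_1\colon M\to C$ or $\varphi_2\colon M\to\Omega$, and $K$ is the ideal $\ker\varphi$.

**2.1. Proposition.** *The map $\varphi$ is surjective, and each complex $(K_k,D)$ is acyclic.*

*Proof.* By (2), an element $x\in M_k$ is determined by the forms $x(I,\infty)$ with $I$ strictly increasing. These can be prescribed freely, except that for $I\neq\emptyset$, the form $x(I,\infty)$ must pull back to zero at the vertex $\max I$. So $\varphi_2$ is onto. To lift $a\in C_k$, take for $x(I,\infty)$ the affine function with values $a(I,i)$ at the vertices. So $\varphi_1$ is onto as well.

Let $L^l\subset M_k$ consist of all $x$ with $x(I,\infty)=0$ whenever $I$ has length $|I|<l$. Then $L^1=\ker\varphi_2$ and $L^{k+2}=0$. For $x\in L^l$, equation (2) gives $x(I)=0$ if $1\le|I|\le l$, so by (1),

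$$(Dx)(I,\infty)=(-1)^{|I|}\,d\bigl(x(I,\infty)\bigr)\qquad\text{if }|I|\le l.$$

Thus the $L^l$ are subcomplexes. For $l\ge1$, the quotient $L^l/L^{l+1}$ is a sum of shifted de Rham complexes of simplices relative to a vertex. These are acyclic by the Poincaré lemma, so $\ker\varphi_2$ is acyclic.

It follows that $H^*(M_k)\cong H^*(\Omega_k)=\mathbb R\cdot1$. As $H^*(C_k)=\mathbb R\cdot1$ too, $\varphi_1$ is a surjective quasi-isomorphism, and its kernel is acyclic. ∎

We need a contraction of $K$ that commutes with the simplicial operators. Let $t\in M^0_1$ be the element with $t(0)=0$ and $t(1)=1$ for which $t(\infty)$ is affine. For each $k$-simplex $\tau\colon[k]\to[1]$ of the simplicial interval $\Delta[1]$, put $t_\tau=\tau^*t\in M^0_k$. Then

$$\theta^*t_\tau=t_{\tau\circ\theta},\qquad t_\tau=0\ \text{ if }\tau\equiv0,\qquad t_\tau=1\ \text{ if }\tau\equiv1.\tag{3}$$

We use the Dold–Kan theorem in the following form [W, Theorem 8.4.1]. Normalisation is an equivalence from simplicial vector spaces to chain complexes in degrees $\ge0$, and it takes simplicially homotopic maps to chain homotopic maps.

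**2.2. Proposition.** *There are simplicial linear maps $h\colon M\to K$ of degree $-1$ and $s\colon B\to M$ of degree $0$ such that*

$$Dh+hD=\mathrm{id}\ \text{ on }K,\qquad\varphi s=\mathrm{id},\qquad s(1)=1.$$

*Proof.* We first show that each $K^n$ is an injective simplicial vector space. By (3), the map $(y,\tau)\mapsto t_\tau y$ is a linear simplicial homotopy from $0$ to the identity of $K^n$. So the normalised chain complex $Z$ of $K^n$ has a contraction $c$, with $\partial c+c\partial=\mathrm{id}$. Given chain complexes $X\subset Y$ and a chain map $p\colon X\to Z$, choose any graded linear extension $\tilde p\colon Y\to Z$. Then $\partial c\tilde p+c\tilde p\partial$ is a chain map extending $p$. Hence $Z$ is injective, and by the Dold–Kan theorem so is $K^n$.

Put $h=0$ on $M^0$. Suppose that $h$ is defined in degrees $\le n$, and that $Dh+hD=\mathrm{id}$ on $K$ in degrees $<n$. Then $\mathrm{id}-Dh\colon K^n\to K^n$ vanishes on $DK^{n-1}$, which is the kernel of $D|_{K^n}$ by Proposition 2.1. Therefore

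$$Dy\longmapsto y-Dhy$$

is a well-defined simplicial linear map $DK^n\to K^n$. By injectivity it extends to $h\colon M^{n+1}\to K^n$, and the induction continues.

Finally, $\mathrm{id}-Dh-hD\colon M\to M$ vanishes on $K$, so it equals $s\varphi$ for a unique simplicial linear map $s$. Since $h$ takes values in $K$, we have $\varphi s=\mathrm{id}$. Since $h(1)=0$ and $D1=0$, we have $s(1)=1$. ∎

## 3. The equivalence of the three models

We fix $h$ and $s$ as in Proposition 2.2 and use $h$ to make superconnections flat. For $x\in M_k\otimes\mathcal M_P$ of degree $1$, put

$$N(x)=x-hF(x).$$

Then $\varphi N(x)=\varphi(x)$, and $N(x)=x$ if $x$ is flat.

**3.1. Proposition.** *Let $x\in M_k\otimes T_P$ be of degree $1$, with $\varphi(x)$ flat. Then $N^n(x)$ is flat and independent of $n$ for $n\ge|P|$. This element $r(x)\in M_k\otimes T_P$ satisfies $\varphi r(x)=\varphi(x)$, and $r(x)=x$ if $x$ is flat.*

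*Proof.* Let $T^{(n)}$ be the span of the $n$-fold products in $T_P$, so $T^{(n)}=0$ for $n\ge|P|$. As $\varphi(x)$ is flat, $F=F(x)$ lies in $K\otimes T^{(1)}$.

Suppose that $F\in K\otimes T^{(n)}$, and put $y=hF\in K\otimes T^{(n)}$. The Bianchi identity $DF=Fx-xF$ gives $F-Dy=hDF=h(Fx-xF)$. Hence

$$F(x-y)=h(Fx-xF)-xy-yx+y^2\ \in\ K\otimes T^{(n+1)}.$$

By induction, $F(N^n(x))\in K\otimes T^{(n+1)}$. The claims follow. ∎

**3.2. Theorem.** *Let $R$ be a unital $\mathbb R$-algebra and $G\subset R^\times$ a subgroup. The forgetful functors $\Phi_1$ and $\Phi_2$ have homotopy inverses on realisations.*

*More precisely, let $\Phi\colon\mathcal Wh(M)\to\mathcal Wh(B)$ be either of them. There are simplicial functors*

$$\Psi\colon\mathcal Wh(B)\to\mathcal Wh(M)\qquad\text{and}\qquad H\colon\mathcal Wh(M)\times\Delta[1]\to\mathcal Wh(M)$$

*such that $\Phi\Psi=\mathrm{id}$ and $H$ is a homotopy from $\mathrm{id}$ to $\Psi\Phi$. This homotopy is stationary on the image of $\Psi$ and satisfies $\Phi H=\Phi\circ\mathrm{pr}$. The same holds for the pre-Whitehead categories and for the acyclic subcategories.*

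Here $\Delta[1]$ is regarded as a simplicial category with only identity morphisms.

*Proof.* For flat elements $b\in B_k\otimes T_P$ and $x\in M_k\otimes T_P$ of degree $1$, and for $\tau\colon[k]\to[1]$, put

$$\psi(b)=r(sb)\qquad\text{and}\qquad\eta_\tau(x)=r\bigl(x+t_\tau\,(\psi\varphi x-x)\bigr).\tag{4}$$

Proposition 3.1 applies to $sb$, because $\varphi sb=b$ is flat, and it gives $\varphi\psi(b)=b$. Consequently $\varphi$ maps the argument of $r$ in the second formula to the flat element $\varphi x$. So Proposition 3.1 applies again and gives $\varphi\eta_\tau(x)=\varphi x$. On objects, we define

$$\Psi(P,b)=\bigl(P,\psi(b)\bigr)\qquad\text{and}\qquad H\bigl((P,x),\tau\bigr)=\bigl(P,\eta_\tau(x)\bigr).$$

These assignments commute with simplicial operators, by (3) and because $\varphi$, $s$ and $h$ are simplicial.

For morphisms, observe that $\varphi$, $s$, $h$, $D$ and multiplication by $t_\tau$ act on the scalar factor alone. They therefore commute with conjugation $x\mapsto uxu^{-1}$ and with direct sums, as do sums and products of matrices. The same is then true of $N$, which does not refer to the partial order, of $r$, which equals $N^n$ for all large $n$, and hence of $\psi$ and $\eta_\tau$. Moreover, $e$ is flat and $s(1)=\varphi(1)=1$, so $\psi(e)=e$ and $\eta_\tau(e)=e$. Thus

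$$\begin{aligned}\psi(ubu^{-1})&=u\,\psi(b)\,u^{-1},&\qquad\psi(b\oplus e)&=\psi(b)\oplus e,\\ \eta_\tau(uxu^{-1})&=u\,\eta_\tau(x)\,u^{-1},&\qquad\eta_\tau(x\oplus e)&=\eta_\tau(x)\oplus e.\end{aligned}$$

So $\Psi$ and $H$ become simplicial functors if we send each change of basis $(f,g)$ to $(f,g)$ and each expansion to the expansion by the same $P^{[j]}$.

We have seen that $\Phi\Psi=\mathrm{id}$ and $\Phi H=\Phi\circ\mathrm{pr}$. Since $r$ fixes flat elements, (3) and (4) give $\eta_\tau(x)=x$ for $\tau\equiv0$ and $\eta_\tau(x)=\psi\varphi x$ for $\tau\equiv1$. If $x=\psi(b)$, then $\psi\varphi x=x$, so $\eta_\tau(x)=x$ for all $\tau$. The realisation of $\mathcal Wh(M)\times\Delta[1]$ is $|\mathcal Wh(M)|\times[0,1]$. Hence $|H|$ is a homotopy from the identity to $|\Psi|\circ|\Phi|$, and $|\Psi|$ is a homotopy inverse of $|\Phi|$.

Both $\Psi$ and $H$ take changes of basis to changes of basis, so they restrict to the pre-Whitehead categories. They restrict to the acyclic subcategories by Remark 1.3, because $\Phi\Psi=\mathrm{id}$ and $\Phi H=\Phi\circ\mathrm{pr}$. ∎

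**3.3. Remark.** The maps $h$ and $s$ do not depend on $R$ or $G$. The functors $\Psi$ and $H$ are therefore natural in the pair $(R,G)$, and so are the resulting equivalences $\Phi_2\Psi_1$ and $\Phi_1\Psi_2$ between the simplicial and the differential model, where $\Psi_i$ is the inverse constructed for $\Phi_i$.
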